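\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\euler}[1]{\langle #1\rangle}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KX}{K_0(\XX)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cDb}{\mathcal{D}^b}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\vc}{\vec{c}}
\newcommand{\vx}{\vec{x}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
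\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Tubular cluster algebras: categorification by leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barot and Geiss showed that the four tubular cluster algebras are categorified
by cluster categories of weighted projective lines. We give a short proof which
treats all four types at once. For a term order refining rank and degree, the
leading exponent of the cluster variable of an exceptional sheaf is the class
of that sheaf in the Grothendieck group. This follows directly from the exchange
relations. To see that every exceptional sheaf yields a cluster variable, we
cross walls inside a hyperplane of irrational slope.
\end{abstract}

\maketitle

\section{Introduction}

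The cluster algebras of Fomin and Zelevinsky~\cite{FZ1} are generated by
cluster variables, which are produced recursively from a quiver by mutation.
A categorification replaces the cluster variables by rigid objects of a
category, and so describes them without recursion.

For a weight sequence $\bp=(p_1,\ldots,p_t)$ let $Q_\bp$ be the quiver in
Figure~\ref{fig:quiver}. The \emph{tubular} cluster algebras, of types
$\sD_4^{(1,1)}$, $\sE_6^{(1,1)}$, $\sE_7^{(1,1)}$ and $\sE_8^{(1,1)}$, are the
cluster algebras with trivial coefficients given by $Q_\bp$ for
\begin{equation}\label{eq:weights}
\bp=(2,2,2,2),\quad (3,3,3),\quad (4,4,2),\quad (6,3,2)
\end{equation}
respectively. In \cite[Fig.~1]{BG} some arrows $(i,j)\to(i,j+1)$ point the
other way. This does not affect the mutation class: successive mutation at the
sinks $(i,p_i-1),\ldots,(i,j+1)$ reverses just that arrow, and we may do this
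for any set of values of $j$ in increasing order.

\begin{figure}[h]
\[
\xymatrix@R=.8em{
a\ar@<2pt>[dd]\ar@<-2pt>[dd]\\
&(i,1)\ar[ul]\ar[r]&(i,2)\ar[r]&\cdots\ar[r]&(i,p_i-1)\\
b\ar[ur]}
\]
\caption{The quiver $Q_\bp$. It has one such arm for each $i=1,\ldots,t$.}
\label{fig:quiver}
\end{figure}

Let $\XX$ be a weighted projective line over an algebraically closed field,
and let $\cC_\XX=\cDb(\coh\XX)/\euler{\tau^{-1}[1]}$ be its cluster category.
Our purpose is to give a simple proof of the following theorem of Barot and
Geiss~\cite[Thm.~1.1]{BG}.

\begin{theorem}\label{thm:main}
Suppose that $\XX$ has one of the weight sequences~\eqref{eq:weights}, and let
$\cA$ be the corresponding tubular cluster algebra. There is a cluster
character $X_?$ on $\cC_\XX$, in the sense of Palu, which maps the isomorphism
classes of indecomposable rigid objects bijectively to the cluster variables of
$\cA$, and those of basic cluster-tilting objects bijectively to the clusters.
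\end{theorem}

The idea is this. Each exchange relation has the form $X_LX_N=X_E+X_{E'}$,
where $0\to L\to E\to N\to 0$ is an exact sequence of sheaves. In the
Grothendieck group we have $[E]-[E']=[I]+[\tau^{-1}I]$ for a non-zero sheaf
$I$. So, if monomials are ordered by rank and then by degree, $X_E$ always
dominates $X_{E'}$. By induction the leading exponent of $X_M$ is $[M]$, and
$[M]$ determines the rigid sheaf $M$. This gives injectivity. It remains to see
that any two tilting sheaves are related by mutations. For this we show that
their cones are locally finite along a hyperplane of irrational slope, away
from one line.

\begin{remark}
{\bf (a)}\ The proof in \cite{BG} uses preprojective algebras for the three
$\sE$-types and a classification of tagged arcs for the $\sD$-type. The
shortest later route known to us, compare Fu and Geng~\cite{FG}, combines two
theorems. The first is the injectivity theorem of Cerulli Irelli, Keller,
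Labardini-Fragoso and Plamondon~\cite{CKLP}, which uses indices, the expansion
of the character over quiver Grassmannians and a change of initial seed. The
second is the connectedness of the exchange graph. It is proved in
\cite[Thm.~8.8]{BKL} through the automorphism group of $\cC_\XX$, and in
\cite{FG} by induction through Iyama--Yoshino reduction. Both routes also quote
the cluster structure of $\cC_\XX$ from \cite[Thm.~3.1]{BKL}.

We use none of these results. Besides the standard facts on $\coh\XX$ and
$\cC_\XX$ listed in Section~\ref{sec:coh}, we quote only the existence of a
cluster character. Its explicit formula plays no role, and neither does the
classification of indecomposable sheaves.

{\bf (b)}\ Several ingredients have precedents. Leading terms of cluster
variables appear in Caldero and Keller's work on acyclic quivers~\cite{CK} and
in the theory of $g$-vectors~\cite{FZ4}. The description of $E'$ by a kernel
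and a cokernel is familiar from the same hereditary setting. For weighted
projective lines it occurs in the quantum multiplication formula of Xu and
Yang~\cite{XY}, who also use the antisymmetrized Euler form as exchange matrix.
Proposition~\ref{prop:class} is a variant of known results \cite{DK,DIJ}, and
its proof adapts an argument of Auslander and Reiten~\cite{AR}. Wall crossing
is a standard way to connect the cones of a complete fan, see \cite{DIJ}, and
Tomonaga~\cite{To} uses an open-and-closed argument like ours for tilting
bundles in another setting. What we add is the use of the order by rank and
degree, which works even if the exchange matrix is singular, and the
restriction to a hyperplane of irrational slope.
\end{remark}

The proof also gives the following for all four types. The first statement is
in \cite{BG} for the $\sE$-types and in \cite{CKLP} in general.

\begin{corollary}\label{cor:main}
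The cluster monomials of $\cA$ are linearly independent. A set of cluster
variables lies in a cluster if and only if the corresponding sheaves are
pairwise Ext-orthogonal.
\end{corollary}

\section{Coherent sheaves over weighted projective lines}\label{sec:coh}

\subsection{Basic notions}
We refer to Geigle and Lenzing~\cite{GL} for this subsection and the next. Let
$k$ be the ground field and $p=\operatorname{lcm}(p_1,\ldots,p_t)$. The category
$\coh\XX$ is abelian, hereditary and Hom-finite. In particular $\Ext^1(M,-)$ is
right exact. There is an autoequivalence $\tau$ of $\coh\XX$ with Serre duality
\[
\Ext^1(M,N)\cong D\Hom(N,\tau M).
\]
The line bundles $\cO(\vx)$ are indexed by the abelian group with generators
$\vx_1,\ldots,\vx_t$ and relations $p_1\vx_1=\cdots=p_t\vx_t=:\vc$. The sheaves
$S_{ij}=\cO(j\vx_i)/\cO((j-1)\vx_i)$, for $j\in\ZZ/p_i$, are simple, pairwise
non-isomorphic, and satisfy $\tau S_{ij}=S_{i,j-1}$. We have
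$\Ext^1(\cO(\vx),S_{ij})=0$ and, for $\vx=\sum l_i\vx_i$,
\begin{equation}\label{eq:homOS}
\dim\Hom(\cO(\vx),S_{ij})=
\begin{cases}1&\text{if } l_i\equiv j \pmod{p_i},\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Discrete invariants}
The Grothendieck group $\KX$ is free of rank $n=2+\sum(p_i-1)$. Put
$V=\KX\otimes\RR$. The Euler form
$\euler{M,N}=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ is unimodular, and Serre duality
gives
\begin{equation}\label{eq:serre}
\euler{\tau^{-1}u,w}=-\euler{w,u}\qquad(u,w\in V).
\end{equation}
As on the ordinary projective line, $\cO\oplus\cO(\vc)$ has no self-extensions
and
\begin{equation}\label{eq:P1}
\euler{\cO(m\vc),\cO(m'\vc)}=m'-m+1 .
\end{equation}
Rank and degree are linear forms $\KX\to\ZZ$, with $\deg\cO(m\vc)=mp$. A
non-zero sheaf has either positive rank, or rank zero and positive degree. The
\emph{slope} of a vector $v\in V$ of positive rank is $\deg v/\rk v$.

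\subsection{The tubular case}\label{ssec:tub}
The next facts, for which see \cite{GL,LM}, are needed only in
Section~\ref{sec:conn}. For the weights~\eqref{eq:weights} the quadratic form
$\euler{v,v}$ is positive semidefinite, and its radical $R\subset V$ is a plane.
Indeed, the class $h_\infty=\sum_j[S_{1j}]$ is radical, and modulo $h_\infty$
the classes $[\cO]$ and $[S_{ij}]$, $1\leq j<p_i$, are the simple roots of an
extended Dynkin diagram. A basis of $R$ is formed by $h_\infty$ and
$h_0=\sum_{j=0}^{p-1}[\tau^j\cO]$, and we have $\rk=\euler{-,h_\infty}$,
$\deg=\euler{h_0,-}$ and $\euler{h_0,h_\infty}=p$. Consequently $(\rk,\deg)$
maps $R$ isomorphically to $\RR^2$, and
\begin{equation}\label{eq:radical}
\euler{r,w}=-\euler{w,r}=\tfrac1p(\rk r\deg w-\deg r\rk w)
\qquad(r\in R,\ w\in V).
\end{equation}

\subsection{Rigid objects and cluster-tilting objects}
A sheaf $M$ is \emph{rigid} if $\Ext^1(M,M)=0$, and \emph{exceptional} if it is
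moreover indecomposable. A \emph{tilting sheaf} is a direct sum of $n$ pairwise
non-isomorphic exceptional sheaves which is rigid. We use three facts from
tilting theory. They go back to \cite{HR}, \cite{Hu} and
\cite[Props.~3.2, 3.6]{HU}; see also \cite[Sec.~2.1]{FG}.
\begin{itemize}
\item[(T1)] An exceptional sheaf has endomorphism ring $k$.
\item[(T2)] Every basic rigid sheaf is a summand of a tilting sheaf. The classes
of the indecomposable summands of a tilting sheaf form a basis of $\KX$.
\item[(T3)] A basic rigid sheaf $U$ with $n-1$ indecomposable summands is
contained in exactly two tilting sheaves. They can be written $U\oplus L$ and
$U\oplus N$ so that there is an exact sequence
\begin{equation}\label{eq:ses}
0\to L\to E\to N\to 0\qquad\text{with } E\in\add U.
\end{equation}
\end{itemize}
Passing from one of these two tilting sheaves to the other is called
\emph{mutation}. The \emph{exchange graph} has the tilting sheaves, up to
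isomorphism, as vertices and the mutations as edges.

By Keller~\cite{Ke}, the category $\cC=\cC_\XX$ is Hom-finite, triangulated and
2-Calabi--Yau, and the faithful functor $\cDb(\coh\XX)\to\cC$ is exact. In $\cC$
we have $[1]\cong\tau$. The categories $\coh\XX$ and $\cC$ have the same
isomorphism classes of objects, and
\[
\Ext^1_\cC(M,N)\cong\Ext^1(M,N)\oplus D\Ext^1(N,M),
\]
so they have the same rigid objects. The tilting sheaves are exactly the basic
cluster-tilting objects, that is, the basic $T$ for which $\Ext^1_\cC(T,M)=0$ is
equivalent to $M\in\add T$. For these statements see \cite[Sec.~2]{BKL}.

The following observation will be used twice.

\begin{lemma}\label{lem:image}
Let $M$ and $M'$ be rigid sheaves and let $I$ be the image of a morphism
$M'\to\tau M$. Then $\Hom(M,I)=0$ and $\Ext^1(M',I)=0$.
\end{lemma}

\begin{proof}
The first space embeds into $\Hom(M,\tau M)\cong D\Ext^1(M,M)$. The second is a
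quotient of $\Ext^1(M',M')$.
\end{proof}

\begin{proposition}\label{prop:class}
Let $M$ and $M'$ be basic rigid sheaves with indecomposable summands $M_i$ and
$M'_j$. Suppose that $\sum a_i[M_i]=\sum a'_j[M'_j]$ with positive real
coefficients. Then $M\cong M'$, and isomorphic summands have equal coefficients.
In particular, a rigid sheaf is determined by its class.
\end{proposition}

\begin{proof}
Call the common value $v$. If $\Ext^1(M,M')\neq0$, there is a morphism
$M'\to\tau M$ with image $I\neq0$. By Lemma~\ref{lem:image}, the first
expression for $v$ gives $\euler{v,I}\leq0$. The second gives $\euler{v,I}>0$,
because $\Hom(M',I)\neq0$. So $\Ext^1(M,M')=0$, and by symmetry $M\oplus M'$ is
rigid. By (T2) its distinct indecomposable summands have linearly independent
classes.
\end{proof}

\section{Cluster categories and leading terms}\label{sec:cluster}

\subsection{The exchange triangles}

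\begin{proposition}\label{prop:exchange}
In the situation of {\rm (T3)} we have $\dim\Ext^1_\cC(L,N)=1$. One non-split
triangle with end terms $L$ and $N$ is induced by \eqref{eq:ses}. Let $E'$ be
the middle term of the other.
\begin{itemize}
\item[(a)] There is a non-zero sheaf $I$ with $[E]-[E']=[I]+[\tau^{-1}I]$.
\item[(b)] We have $\euler{L,I}=1$, $\euler{N,I}=-1$, and $\euler{Y,I}=0$ for
all $Y\in\add U$.
\item[(c)] The sheaf $E'$ lies in $\add U$ and has no indecomposable summand in
common with $E$.
\end{itemize}
\end{proposition}

\begin{proof}
The sequence \eqref{eq:ses} does not split, as $L\notin\add U$. It gives
surjections $k=\End(L)\to\Ext^1(N,L)$ and $0=\Ext^1(L,E)\to\Ext^1(L,N)$. Hence
$\Ext^1_\cC(L,N)$ is one-dimensional, spanned by a morphism of sheaves
$f\colon L\to\tau N$. Let $K$, $I$ and $C$ be the kernel, image and cokernel of
$f$. By heredity the cone of $f$ is $K[1]\oplus C$. So the other triangle is
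\begin{equation}\label{eq:triangle}
N\to E'\to L\xrightarrow{\,f\,}N[1],\qquad E'=K\oplus\tau^{-1}C .
\end{equation}

(a) We have $[K]=[L]-[I]$, $[\tau^{-1}C]=[N]-[\tau^{-1}I]$ and $[E]=[L]+[N]$.

(b) Regard $f$ as a morphism $U\oplus L\to\tau(U\oplus N)$. Lemma~\ref{lem:image}
gives $\Hom(U,I)=0$ and $\Ext^1(U\oplus L,I)=0$. Moreover
$0\neq\Hom(L,I)\subseteq\Hom(L,\tau N)=kf$. This yields $\euler{Y,I}=0$ and
$\euler{L,I}=1$, and then $\euler{N,I}=\euler{E,I}-\euler{L,I}=-1$.

(c) For $T=U\oplus L$, the triangle \eqref{eq:triangle} gives an exact sequence
\[
\Hom_\cC(T,L)\to\Ext^1_\cC(T,N)\to\Ext^1_\cC(T,E')\to0 .
\]
The first map is onto, since its target is spanned by $f$. Thus
$E'\in\add(U\oplus L)$. Dually $E'\in\add(U\oplus N)$, so $E'\in\add U$.

An indecomposable summand $Y$ of $E'$ is a proper subsheaf of $L$ or a proper
quotient of $N$. By (T1) we get $\Hom(L,Y)=0$ or $\Hom(Y,N)=0$. If $Y$ were also
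a summand of $E$, then \eqref{eq:ses} would make it a summand of $N$ in the
first case, and of $L$ in the second. This is impossible for $Y\in\add U$.
\end{proof}

\subsection{Exchange matrices}

\begin{definition}
For a tilting sheaf $T=T_1\oplus\cdots\oplus T_n$ let $s_1,\ldots,s_n$ be the
basis of $\KX$ with $\euler{T_i,s_j}=\delta_{ij}$. Define the skew-symmetric
matrix $B(T)=(b_{ij})$ by $b_{ij}=\euler{s_i,s_j}-\euler{s_j,s_i}$.
\end{definition}

Write $[z]_+=\max(z,0)$. Recall that the mutation of a matrix $(b_{ij})$ at
$\ell$ changes the signs in row and column $\ell$, and replaces every other
entry by
\begin{equation}\label{eq:mutation}
b_{ij}+b_{i\ell}[\eps b_{\ell j}]_++[-\eps b_{i\ell}]_+b_{\ell j},
\end{equation}
an expression which is the same for $\eps=1$ and $\eps=-1$.

\begin{lemma}\label{lem:mutation}
Let $T^*$ arise from $T$ by the mutation which replaces $T_\ell$ by $T_\ell^*$.
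Then $E$ and $E'$ are, in some order, $\bigoplus_jT_j^{[b_{\ell j}]_+}$ and
$\bigoplus_jT_j^{[-b_{\ell j}]_+}$, and $B(T^*)$ is the mutation of $B(T)$ at
$\ell$.
\end{lemma}

\begin{proof}
Put $\eps=1$ if $T_\ell=L$ and $\eps=-1$ if $T_\ell=N$. By
Proposition~\ref{prop:exchange}(b) we have $[I]=\eps s_\ell$. Let $m_j$ and
$m'_j$ be the multiplicities of $T_j$ in $E$ and $E'$. Part~(a) and
\eqref{eq:serre} give
\[
m_j-m'_j=\euler{[I]+[\tau^{-1}I],s_j}=\euler{I,s_j}-\euler{s_j,I}=\eps b_{\ell j}.
\]
By part~(c), $m_j=[\eps b_{\ell j}]_+$ and $m'_j=[-\eps b_{\ell j}]_+$. Since
$[T_\ell^*]=\sum m_j[T_j]-[T_\ell]$, the basis dual to $T^*$ consists of
$-s_\ell$ and the $s_j+m_js_\ell$ for $j\neq\ell$. So row and column $\ell$
change sign, and the other entries become $b_{ij}+b_{i\ell}m_j+m_ib_{\ell j}$,
which is~\eqref{eq:mutation}.
\end{proof}

\subsection{The initial seed}
We start from the well-known squid $T^0$, the direct sum of the $n$
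indecomposable sheaves
\[
T^0_a=\cO,\qquad T^0_b=\cO(\vc),\qquad
T^0_{ij}=\cO(\vc)/\cO(j\vx_i)\quad(1\leq i\leq t,\ 1\leq j<p_i).
\]

\begin{lemma}\label{lem:squid}
The sheaf $T^0$ is tilting, and $B(T^0)$ is the matrix of $Q_\bp$.
\end{lemma}

\begin{proof}
The composition factors of $\tau T^0_{ij}$ are $S_{ij},\ldots,S_{i,p_i-1}$. By
\eqref{eq:homOS} we have $\Hom(\cO(m\vc),\tau T^0_{ij})=0$ for all $m$. Now
$T^0$ is a quotient of a sum of copies of the rigid sheaf $P=\cO\oplus\cO(\vc)$.
Therefore $\Ext^1(T^0_{ij},T^0)\cong D\Hom(T^0,\tau T^0_{ij})=0$ and
$\Ext^1(P,T^0)=0$, so $T^0$ is tilting.

We also get $\euler{T^0_{ij},\cO(m\vc)}=0$ from \eqref{eq:serre}. With
\eqref{eq:homOS} and \eqref{eq:P1} this shows that the dual basis is
\[
s_a=[\cO],\qquad s_b=-[\cO(-\vc)],\qquad s_{ij}=-[S_{ij}]\quad(1\leq j<p_i).
\]
For these $j$ we have $\euler{\cO(m\vc),S_{ij}}=0$ and
$\euler{S_{ij},\cO(m\vc)}=-\delta_{j1}$. Also
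$\euler{S_{ij},S_{i'j'}}=\delta_{ii'}(\delta_{jj'}-\delta_{j-1,j'})$. Together
with \eqref{eq:P1}, this shows that the positive entries of $B(T^0)$ are
$b_{ab}=2$ and $b_{b,(i,1)}=b_{(i,1),a}=b_{(i,j),(i,j+1)}=1$.
\end{proof}

From now on we number the summands of $T^0$ by $1,\ldots,n$.

\subsection{The cluster character}
A \emph{cluster character} \cite[Def.~1.2]{Pa} is a map $M\mapsto X_M$ from the
isomorphism classes of objects of $\cC$ to a commutative ring, such that
$X_{M\oplus M'}=X_MX_{M'}$ and
\begin{equation}\label{eq:character}
X_LX_N=X_E+X_{E'}
\end{equation}
whenever $\dim\Ext^1_\cC(L,N)=1$ and $E$, $E'$ are the middle terms of the two
non-split triangles. Palu~\cite[Thm.~1.4]{Pa} proved that, for each basic
cluster-tilting object $T$ in a Hom-finite 2-Calabi--Yau triangulated
Krull--Schmidt category over $k$, there is a cluster character with values in
$\QQ(x_1,\ldots,x_n)$ which sends $T_i[1]$ to $x_i$. We apply this to $T^0[-1]$
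and obtain a cluster character with $X_{T^0_i}=x_i$.

Call a tilting sheaf \emph{reachable} if it lies in the component of $T^0$ in
the exchange graph. Let $\cA$ be the cluster algebra with initial seed
$((x_i),Q_\bp)$.

\begin{proposition}\label{prop:seeds}
The seeds of $\cA$ are the pairs $((X_{T_i})_i,B(T))$ with $T$ reachable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:squid}, $T^0$ gives the initial seed. By
Lemma~\ref{lem:mutation} and \eqref{eq:character}, mutation of tilting sheaves
induces mutation of seeds.
\end{proof}

\subsection{Leading terms}
For $v=\sum a_i[T^0_i]\in\KX$ write $x^v=\prod x_i^{a_i}$. Order $\KX$ by
comparing the tuples $(\rk v,\deg v,a_1,\ldots,a_n)$ lexicographically. This
total order is compatible with addition, and the class of each non-zero sheaf is
positive. For a non-zero Laurent polynomial $F$ let $\nu(F)$ be the largest $v$
such that $x^v$ occurs in $F$. Extend $\nu$ to non-zero rational functions by
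$\nu(F/G)=\nu(F)-\nu(G)$. Then $\nu(FG)=\nu(F)+\nu(G)$, and $\nu(F+G)=\nu(F)$
whenever $\nu(F)>\nu(G)$.

\begin{theorem}\label{thm:leading}
If $T$ is reachable and $M\in\add T$, then $\nu(X_M)=[M]$.
\end{theorem}

\begin{proof}
This holds for $T^0$ by definition. Suppose that it holds for $T$, and mutate
$T_\ell$ to $T_\ell^*$. By Proposition~\ref{prop:exchange} both $E$ and $E'$ lie
in $\add T$, and
\[
\nu(X_E)-\nu(X_{E'})=[E]-[E']=[I]+[\tau^{-1}I]>0 .
\]
Hence \eqref{eq:character} gives
$\nu(X_{T_\ell^*})=\nu(X_E)-\nu(X_{T_\ell})=[E]-[T_\ell]=[T_\ell^*]$.
\end{proof}

\section{Connectedness of the exchange graph}\label{sec:conn}

In this section $\XX$ has one of the weight sequences~\eqref{eq:weights}.

\subsection{Cones of tilting sheaves}
For a tilting sheaf $T$ let $\sigma(T)=\sum_i\RR_{\geq0}[T_i]$. This is a
simplicial cone of full dimension in $V$, and the rank is positive on its
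interior. As $T$ is rigid, $\euler{u,w}\geq0$ for all $u,w\in\sigma(T)$. By
Section~\ref{ssec:tub}, $\|v\|=\euler{v,v}^{1/2}$ is a seminorm on $V$ with
kernel $R$. It takes the value $1$ on exceptional sheaves, by (T1).

\begin{lemma}\label{lem:finite}
Let $v\in V\setminus R$ have positive rank and irrational slope $q$. Then some
neighbourhood of $v$ meets only finitely many of the cones $\sigma(T)$.
\end{lemma}

\begin{proof}
Otherwise there are pairwise non-isomorphic tilting sheaves $T^m$, $m\geq1$, and
points $v_m=\sum_ia_i^me_i^m\in\sigma(T^m)$ converging to $v$, where
$e_i^m=[T_i^m]$. Fix a norm $|\cdot|$ on $V$. After passing to a subsequence,
each index $i$ is of one of two kinds: either $e_i^m$ is constant, or
$|e_i^m|\to\infty$ and $e_i^m/|e_i^m|$ converges to some $r_i\neq0$. By
Proposition~\ref{prop:class} the second kind occurs. Let $i$ be of this kind.
Then $r_i\in R$, because $\|e_i^m\|=1$.

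If points $w_m\in\sigma(T^m)$ converge to $w$, then $\euler{r_i,w}$ and
$\euler{w,r_i}$ are limits of non-negative numbers. By \eqref{eq:radical} both
vanish, that is,
\[
\rk r_i\deg w=\deg r_i\rk w .
\]
For $w=v$ we get $\deg r_i=q\rk r_i$. Hence $\rk r_i\neq0$, and so
$\rk e_i^m\to\infty$. If some $e_j^m$ were constant, we could take it as $w$ and
would get $\deg e_j^m=q\rk e_j^m$. This is impossible for the class of a
non-zero sheaf, as $q$ is irrational.

Thus all indices are of the second kind. From $0\leq a_i^m\rk e_i^m\leq\rk v_m$
we conclude that all $a_i^m$ tend to $0$. Then $\|v_m\|\leq\sum_ia_i^m\to0$,
contradicting $v\notin R$.
\end{proof}

\subsection{Crossing walls at a fixed slope}
Let $J(T)\subseteq\RR$ be the set of slopes of interior points of $\sigma(T)$.
It is a non-empty open interval, since $(\rk,\deg)\colon V\to\RR^2$ is linear
and onto.

\begin{proposition}\label{prop:walls}
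If $J(T)\cap J(T')\neq\emptyset$, then $T$ and $T'$ are related by mutations.
\end{proposition}

\begin{proof}
Choose an irrational $q\in J(T)\cap J(T')$. Let $H\subset V$ be the hyperplane
$\deg=q\rk$, and let $H_+$ be its open half of positive rank. Remove from $H_+$
the plane $R$ and every subspace spanned by the classes of $n-2$ indecomposable
summands of a tilting sheaf. Call the remainder $\Omega$.

The class of a non-zero sheaf never lies in $H$, and $n\geq6$. So each of these
countably many subspaces meets $H$ in a subspace $W$ of codimension at least two
in $H$. Therefore $\Omega$ is dense in $H_+$. It is also connected: points
$u,w\in\Omega$ are joined in $\Omega$ by two segments through any point of $H_+$
outside all the $W+\RR u$ and $W+\RR w$.

Let $\Gamma$ be the component of $T$ in the exchange graph, and put
\[
Z=\Omega\cap\bigcup_{T''\in\Gamma}\sigma(T'').
\]
By Lemma~\ref{lem:finite}, $Z$ is closed in $\Omega$. It is open as well.
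Indeed, a point of $Z$ lies in the interior of some $\sigma(T'')$ with
$T''\in\Gamma$, or in the relative interior of one of its facets. Such a facet
is spanned by a sheaf $U$ as in (T3). Since $[L]+[N]=[E]$, the cones
$\sigma(U\oplus L)$ and $\sigma(U\oplus N)$ lie on opposite sides of it, and
their union is a neighbourhood of the point.

By density, the interiors of $\sigma(T)$ and $\sigma(T')$ both meet $\Omega$.
So $Z\neq\emptyset$, whence $Z=\Omega$, and some interior point of $\sigma(T')$
lies in a cone $\sigma(T'')$ with $T''\in\Gamma$. Proposition~\ref{prop:class}
gives $T'\cong T''$.
\end{proof}

\begin{corollary}\label{cor:connected}
Every tilting sheaf is reachable.
\end{corollary}

\begin{proof}
The twist $T^0(-m\vc)$ is a tilting sheaf with a summand of slope $-mp$ and a
summand of rank zero. So its interval contains $(-mp,\infty)$. For a given $T$
and large $m$, it meets both $J(T)$ and $J(T^0)$.
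\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}
By Proposition~\ref{prop:seeds} and Corollary~\ref{cor:connected}, the clusters
of $\cA$ are exactly the sets $\{X_{T_1},\ldots,X_{T_n}\}$ for the tilting
sheaves $T$. By (T2), the cluster variables are then exactly the $X_M$ with $M$
exceptional, and the cluster monomials are the $X_M$ with $M$ rigid.

For each rigid $M$, Theorem~\ref{thm:leading} gives $\nu(X_M)=[M]$. By
Proposition~\ref{prop:class}, non-isomorphic rigid sheaves thus have characters
with different leading exponents. This proves both bijections of the theorem,
and also the linear independence of the cluster monomials. The last assertion of
the corollary follows from the two bijections and (T2). \qed

\end{document}
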